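# Cancellations among one-loop bubble coefficients for arbitrary helicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ultraviolet behavior of a massless one-loop amplitude in four dimensions is encoded in the sum of its bubble coefficients. Huang, McGady and Peng showed that for MHV gluon amplitudes this sum telescopes to a few terminal collinear poles. They left open the cases of general helicities and of gravity. We determine the cancellation for all multiplicities and helicities. In any massless theory, the residues that a triple cut induces in its three channels add up to zero. Common collinear poles therefore cancel in pairs, and the poles of three-mass triangles cancel in triples. We sum the surviving residues using tree amplitudes alone. In (super) Yang-Mills theory each negative-helicity leg contributes one unit of the beta function and each MHV vertex removes one. In Einstein gravity the survivors add up to zero. We also show that beyond MHV, with a common reference spinor, the terminal poles are not the only survivors.

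## 1 Introduction and summary of results

A one-loop amplitude of massless particles in four dimensions decomposes into scalar boxes, triangles and bubbles, together with a rational term [1]:

$$A^{\text{1-loop}}=\sum C_4I_4+\sum C_3I_3+\sum_P C_P\,I_2(P^2)+\text{rational}. \tag{1.1}$$

The ultraviolet poles come from the bubbles, and all bubbles have the same pole. The relevant quantity is therefore $\mathcal C_2=\sum_PC_P$, where $P$ runs over the channels with $P^2\neq0$. Consider gluon amplitudes in a theory with $n_f$ Weyl fermions and $n_s$ real scalars in the adjoint representation. Renormalizability and the known collinear divergences [2] imply

$$\mathcal C_2=b_0\,A_n^{\rm tree},\qquad b_0=-\beta_0=\tfrac{11}{3}-\tfrac23n_f-\tfrac16n_s . \tag{1.2}$$

In pure gravity, one-loop finiteness [3] and the absence of collinear divergences imply $\mathcal C_2=0$. Each $C_P$ is a complicated rational function built from two tree amplitudes. These statements are thus identities among trees, and one would like to see how they come about [4, 5, 6].

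Huang, McGady and Peng [7] answered this question for MHV amplitudes. They wrote each $C_P$ as a sum of residues at collinear poles. Common collinear poles (CCP) cancel between adjacent channels, which leaves "terminal" or "double-forward" poles in channels with two external legs. They also evaluated the terminal poles of split-helicity amplitudes. For general helicities they gave evidence, but no proof, that CCP cancel, and they conjectured that only the terminal poles contribute. They listed multi-particle poles and gravity as open problems.

Later on-shell work obtains anomalous dimensions from cuts [8, 9], taking as input that the divergence is local. In particular, ref. [9] shows that scalar triangles and boxes drop out of the sum of cuts in a class of infrared-finite amplitudes. The cancellation at issue here is a different one. It concerns the contributions of tensor triangles to the bubble coefficients, which enter the formulas of [10, 11] one channel at a time.

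Our results hold for all $n\ge4$, all helicities and generic kinematics.

- *In any local theory of massless particles, with or without color ordering, the three residues attached to a given pole of a triangle sum to zero.* This proves the cancellation of CCP and settles the fate of every multi-particle pole. What survives is the pole at the reference spinor $\alpha$, and poles at $K|a]$, where $a$ is a massless corner of a triangle and $K$ is another corner.

- *In (super) Yang-Mills theory the survivors sum to*
$$\mathcal C_2=n_-\,b_0A_n^{\rm tree}-(n_--1)\,b_0A_n^{\rm tree}. \tag{1.3}$$
Here $n_-$ is the number of negative-helicity legs, and $n_--1$ is the number of vertices in a tree-level MHV diagram. This covers gluon amplitudes with adjoint matter in the loop. It also covers all superamplitudes of pure $\mathcal N=1,2$ super Yang-Mills theory, where $b_0=4-\mathcal N$.

- *With one reference spinor for all channels, the terminal-pole conjecture is false.* We give counterexamples at five and six points.

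- *In Einstein gravity the survivors sum to zero.*

The values of $\mathcal C_2$ are known. What is new is the complete pattern of cancellations, and a derivation of these values from it that does not assume renormalizability.

Section 2 expresses a bubble coefficient through residues, and section 3 proves the general cancellation. Section 4 treats MHV amplitudes in a form that can be reused for MHV vertices. Sections 5 and 6 sum the survivors in gauge theory and in gravity. Two technical points are deferred to the appendices.

## 2 Bubble coefficients and the reference pole

### 2.1 The residue at the reference spinor

Let $S_P$ be the two-particle cut with momenta $l_1+l_2=P$. It is a product of two trees, summed over states and including any symmetry factor. We normalize it so that a scalar bubble has $S=1$.

The cut is parametrized by the directions $u,v$ of the holomorphic spinors of $l_1,l_2$:

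$$l_1=\frac{|u\rangle\langle v|P}{\langle vu\rangle},\qquad l_2=\frac{|v\rangle\langle u|P}{\langle uv\rangle}. \tag{2.1}$$

The loop momentum is infinite at $u=v$. Eq. (2.1) also makes sense when $P=p_a$ is null. It then describes the branch $\tilde\lambda_{l_1}\propto\tilde\lambda_{l_2}\propto\tilde\lambda_a$, which we call the massless cut.

For a generic reference spinor $\alpha$, define

$$H[S]=\int_0^1dx\;[\epsilon^0]\;S\big(\alpha+\epsilon x\chi,\ \alpha+\epsilon(x-1)\chi\big), \tag{2.2}$$

where $[\epsilon^0]$ extracts a Laurent coefficient. The only polar curve of $S$ through $u=v=\alpha$ is the diagonal, so this coefficient is a polynomial in $x$. The definition is symmetric in $u$ and $v$, and it does not refer to the channel.

Appendix A shows that $H$ is independent of the auxiliary spinor $\chi$. It also shows that $H$ is the contribution of the reference pole in the phase-space integral of [7].

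We will need a second form of $H$. Fix a spinor $\tilde\eta$ and write $\rho_q=q|\tilde\eta]$. Taking $\chi=\rho_P$ and $s=1/\epsilon$ gives

$$\rho_{l_1}=x\rho_P+s\alpha,\qquad \rho_{l_2}=(1-x)\rho_P-s\alpha,\qquad H[S]=\int_0^1dx\;\mathrm{Inf}_x\,[s^0]\,S. \tag{2.3}$$

The expansion is at large $s$, and $\mathrm{Inf}_x$ is the polynomial part at large $x$. It acts trivially on a full cut. We include it so that (2.3) extends linearly to individual diagrams with poles in $x$.

Choose bases in which $\alpha=(0,1)$ and $\rho_q$ is the first column of

$$q=\begin{pmatrix}k&\bar r\\ r&\bar k\end{pmatrix},\qquad q^2=k\bar k-r\bar r. \tag{2.4}$$

Then $x=k_{l_1}/k_P$ and $s=r_{l_1}-xr_P$. With $\bar s=\bar r_{l_1}-x\bar r_P$, the cut condition is $s\bar s=x(1-x)P^2$. Real phase space is uniform in $x$ and in $\arg s$. Hence *$H$ of a polynomial in $l_1$ is its phase-space average.*

### 2.2 Triangles in a two-particle cut

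Consider a triangle with propagators $D_i=q_i^2$, $i=1,2,3$. Choose spinor bases in which the corner momenta $q_i-q_j$ are diagonal:

$$q_i=\begin{pmatrix}\xi_i&\bar t\\ t&\bar\xi_i\end{pmatrix}. \tag{2.5}$$

On the triple cut, $\xi_i=c_i$ and $\bar\xi_i=\bar c_i$ are constants, and $t\bar t=c_i\bar c_i$. As $t\to\infty$, the holomorphic spinors of all three lines tend to $\pi_+=(0,1)$. As $\bar t\to\infty$, they tend to $\pi_-=(1,0)$. We write

$$c_{ij}=c_i-c_j,\qquad \Delta=c_{12}\bar c_{13}-c_{13}\bar c_{12},\qquad \alpha=(1,\gamma).$$

Note that $\Delta$ is invariant under cyclic relabeling.

We use the standard integrand reduction [12], which holds at any tensor rank by polynomial division. It writes a cut as a sum of three kinds of terms:

1. Box terms, with two uncut propagators and a numerator at most linear in the loop momentum.
2. Triangle terms $\big(T_0+T_+(t)+T_-(\bar t)\big)/D_3$. Here $T_\pm$ are polynomials without constant term, and the numerator is common to the three cuts of the triangle.
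3. A polynomial, whose phase-space average is $C_P$.

The box terms stay bounded at infinity on the triple cut. So $T_\pm$ are the growing parts of the product $T$ of the three trees.

Without color ordering, a triangle enters a cut in two ways, related by $l_1\leftrightarrow l_2$. The two contribute equally to $H$, and this cancels the symmetry factor. In either case each triangle is counted once per channel.

At large $s$ each uncut propagator falls like $1/s$. Thus $H$ vanishes on the box terms and on $T_0/D_3$.

For $T_+/D_3$, work on the cut $D_1=D_2=0$ and let $\tilde\eta$ select the first column of (2.5). Then $\xi_1=xc_{12}+s$ and $t=\gamma s$. Eliminating $\bar\xi_1$ from $D_3-D_1$ by means of $D_1=D_2$ gives

$$D_3=-\frac{\Delta}{c_{12}}(s-s_0),\qquad s_0=c_1-xc_{12}. \tag{2.6}$$

Since $[s^0]\,s^m/(s-s_0)=s_0^{m-1}$ for $m\ge1$, we find

$$H\!\left[\frac{T_+}{D_3}\right]=-\frac{c_{12}}{\Delta}\int_0^1dx\,\frac{T_+(\gamma s_0)}{s_0}=\varphi_2^+-\varphi_1^+,\qquad \varphi_i^+=\frac1\Delta\int_0^{\gamma c_i}\frac{dt}{t}\,T_+(t). \tag{2.7}$$

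Reversing both spinor bases gives the same formula for $T_-$, with

$$\varphi_i^-=-\frac1\Delta\int_0^{\bar c_i/\gamma}\frac{d\bar t}{\bar t}\,T_-(\bar t).$$

Writing $H_P=H[S_P]$, we arrive at

$$C_P=H_P+\sum_{\text{triangles}}\big(R^+_{12}+R^-_{12}\big),\qquad R^\pm_{ij}=\varphi_i^\pm-\varphi_j^\pm . \tag{2.8}$$

The sum runs over the triangles with corner $P=q_1-q_2$.

As a function of $\alpha$, $R^\pm$ has its only pole at $\pi_\pm$ and vanishes at $\pi_\mp$. It is therefore minus the polar part of $H_P$ at $\pi_\pm$, normalized to vanish at $\pi_\mp$. Appendix A shows that $R^\pm$ is exactly the residue at $\pi_\pm$ in the method of [7].

## 3 General cancellation of common poles

The quantity $\varphi_i^\pm$ in (2.8) belongs to a propagator of the triangle, not to a channel. Hence

$$R^\pm_{12}+R^\pm_{23}+R^\pm_{31}=0. \tag{3.1}$$

A massless corner has no bubble in (1.1), so its term in (3.1) is absent from $\mathcal C_2$. Let $p_a=q_1-q_2$ be such a corner, and choose the bases so that $\bar c_{12}=0$. Then $\pi_-\propto\lambda_a$ and $\pi_+\propto K|a]$, where $K$ is either of the other two corners. Moreover $\varphi_1^-=\varphi_2^-$, so $R^-_{12}=0$. This leaves three cases.

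- **Three massive corners.** All terms of (3.1) occur in $\mathcal C_2$. *The residues at each of the two multi-particle poles cancel among the three channels.*

- **One massless corner $a$.** At $\lambda_a$ we have $R^-_{23}+R^-_{31}=0$. *The residues at the common collinear pole of two adjacent channels cancel.* At $K|a]$ the two residues add up to $-R^+_{12}$.

- **Two massless corners $a$ and $c$.** There is a single massive channel. Its poles lie at $p_c|a]\propto\lambda_c$ and $p_a|c]\propto\lambda_a$. These are the terminal poles. They are the special case of the poles $K|a]$ in which $K$ is null.

Collecting the surviving residues by their massless corner, we obtain

$$\boxed{\;\mathcal C_2=\sum_PH_P+\sum_aL_a,\qquad L_a=-\sum_{\text{triangles with corner }a}R^+_{12}\;} \tag{3.2}$$

No property of the interactions beyond locality was used. Eq. (3.2) applies to gravity and to effective field theories as well as to gauge theory.

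## 4 Bubble coefficients for MHV (super) Yang-Mills amplitudes

### 4.1 The sum over cuts of an MHV vertex

Let $A$ be an MHV amplitude with negative-helicity legs $a$ and $b$. For superamplitudes, "negative" and "positive" refer to the multiplets $\Psi$ and $\Phi$ of [6].

Let the cut pass between legs $i,i+1$ and between legs $j,j+1$. Multiplying two Parke-Taylor expressions gives

$$S_{ij}=A\,e_i(u)\,e_j(v)\,\langle uv\rangle^2\,W,\qquad e_i(u)=\frac{\langle i\,i{+}1\rangle}{\langle iu\rangle\langle u\,i{+}1\rangle}. \tag{4.1}$$

The overall sign of a cut is a convention, and we choose the one for which (1.2) holds as in [7].

If $a$ and $b$ lie on the same side of the cut, then $W=1$. Otherwise $W$ is a function of

$$X=\frac{\langle au\rangle\langle bv\rangle}{\langle ab\rangle\langle uv\rangle},\qquad Y=\frac{\langle av\rangle\langle bu\rangle}{\langle ab\rangle\langle uv\rangle}=X-1 .$$

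The state sums are

$$W=X^4+Y^4-n_fXY(X^2+Y^2)+n_sX^2Y^2\qquad\text{or}\qquad W=X^{4-\mathcal N}+(-Y)^{4-\mathcal N}, \tag{4.2}$$

for external gluons and for superamplitudes respectively. The polynomial part of $W/(XY)$ is

$$f(X)=4-n_f+(2-2n_f+n_s)X(X-1)\qquad\text{or}\qquad f(X)=4-\mathcal N .$$

Let $F(y)=\int_0^yf$. In both cases $F(1)=b_0$ and $F(1-y)=b_0-F(y)$.

Now sum (4.1) over all cuts, including those with a single leg on one side. Cuts with $W=1$ vanish at $u=v$, so they have $H=0$. For the others, the eikonal identity gives

$$\sum_{i=a}^{b-1}e_i(u)\sum_{j=b}^{a-1}e_j(v)=\frac{\langle ab\rangle}{\langle au\rangle\langle ub\rangle}\,\frac{\langle ba\rangle}{\langle bv\rangle\langle va\rangle}=-\frac1{\langle uv\rangle^2XY}.$$

With $\chi=\lambda_b$ in (2.2), we have $X=x+\text{const}/\epsilon$. Therefore

$$\sum_{\text{all cuts}}H[S_{ij}]=-A\,H\!\left[\frac W{XY}\right]=-A\int_0^1f(x)\,dx=-b_0A. \tag{4.3}$$

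Momentum conservation was not used, so (4.3) also holds for an MHV vertex with off-shell legs.

Next take the cut with $a$ alone on one side, so that $i=a$ and $j=a-1$. Set $u=x\lambda_a+s\alpha$ and $v=(1-x)\lambda_a-s\alpha$. As $s\to0$,

$$e_a(u)\,e_{a-1}(v)\,\langle uv\rangle^2\to\frac1{x(1-x)},\qquad X\to1-x,\qquad Y\to-x.$$

If the single leg is positive, the first limit is unchanged and $W=1$. Hence

$$\int_0^1dx\;\mathrm{Inf}_x\,S\big|_{s=0}=\begin{cases}-b_0A&\text{for a negative leg,}\\ 0&\text{for a positive leg.}\end{cases} \tag{4.4}$$

This is the familiar relation between the splitting function and $\beta_0$.

### 4.2 Adjacent MHV amplitudes

Let $b=j$ and $a=j+1$. Use an affine coordinate with leg $a$ at $0$, leg $b$ at $\infty$ and leg $m$ at $u_m$. Then $X=u/(u-v)$ and

$$S_{ij}=A\left(\frac{u_i}{u_i-u}-\frac{u_{i+1}}{u_{i+1}-u}\right)\frac{W}{XY}.$$

In (2.2) we now have $u=\alpha+\epsilon x$ and $X=x+\alpha/\epsilon$. The $\epsilon^0$ term of $f(X)\,u_m/(u_m-u)$ is $X_mf(xX_m)$, where $X_m=u_m/(u_m-\alpha)$. Integrating over $x$,

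$$H[S_{ij}]=A\big[F(X_i)-F(X_{i+1})\big],\qquad X_m=\frac{\langle am\rangle\langle b\alpha\rangle}{\langle ab\rangle\langle m\alpha\rangle}. \tag{4.5}$$

The massive channels sum to $A[F(X_{a+1})-F(X_{b-1})]$. The terminal residues are therefore $L_a=A[b_0-F(X_{a+1})]$ and $L_b=AF(X_{b-1})$. At $\alpha=\lambda_a$ only $L_b=b_0A$ remains, as found in [7].

## 5 N$^k$MHV bubble coefficients

We first derive two identities that will serve for both gauge theory and gravity.

### 5.1 The surviving poles as massless cuts

Let $S_a(x,s)$ be a rational function on the massless cut of leg $a$. Suppose that, at fixed generic $x$, its only finite poles in $s$ are simple poles at the propagators, with the triple cuts as residues. Then

$$[s^0]S_a=S_a(x,0)+\sum_{\text{poles}}\mathrm{Res}\,\frac{S_a}{s}.$$

By (2.6), each residue equals $-(c_{12}/\Delta)\,T(\gamma s_0)/s_0$. Taking the polynomial part in $x$ replaces $T$ by $T_+$, which reproduces the integrand of (2.7). Hence

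$$H[S_a]=E_a+L_a,\qquad E_a=\int_0^1dx\;\mathrm{Inf}_x\,S_a(x,0). \tag{5.1}$$

Eq. (3.2) becomes

$$\mathcal C_2=\sum_{\text{massive and massless cuts}}H[S]-\sum_aE_a. \tag{5.2}$$

### 5.2 Summing the cuts of one diagram

Expand the trees in diagrams. Sewing a pair of tree diagrams gives a one-loop diagram with two marked loop propagators. The first sum in (5.2) can thus be performed one loop diagram at a time. No loop integral is involved.

Let a diagram have loop propagators $D_i=q_i^2$, $i=1,\dots,\nu$, and numerator $N$. We assume that $N$ is polynomial in the second column (2.4) of the loop momentum. Write $\rho_i=\rho_{q_i}$ and $k_{q_i}=k-\kappa_i$. The first column $(k,r)$ of the loop momentum gives common coordinates on all the cuts.

On the cut $(i,j)$ we have $x=(k-\kappa_i)/(\kappa_j-\kappa_i)$ and $\langle\rho_i\rho_j\rangle=(\kappa_j-\kappa_i)s$. At fixed $k$, the difference $s-r$ is constant. Eq. (2.3) therefore reads

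$$H[S_{ij}]=\int_{\kappa_i}^{\kappa_j}dk\;\Omega_{ij},\qquad \Omega_{ij}=\mathrm{Inf}_k\,[r^{-1}]\,\frac{S_{ij}}{\langle\rho_i\rho_j\rangle}=-\Omega_{ji}.$$

By antisymmetry, the sum over all cuts equals $-\sum_i\int_0^{\kappa_i}dk\sum_{j\ne i}\Omega_{ij}$.

On the single cut $D_i=0$, the second column of $q_i$ is $\zeta\rho_i$ for some $\zeta$. The other propagators are $D_j=\zeta\langle\rho_j\rho_i\rangle+\text{const}$. So the residues in $\zeta$ of $N/\prod_{j\ne i}D_j$ are $S_{ij}/\langle\rho_j\rho_i\rangle$. Their sum is the coefficient of $1/\zeta$ at infinity, and we obtain

$$\sum_{i<j}H[S_{ij}]=\sum_i\int_0^{\kappa_i}dk\;\mathrm{Inf}_k\,[r^{-1}]\,[\zeta^{-1}]\,\frac{N}{\prod_{j\ne i}D_j}\bigg|_{D_i=0}. \tag{5.3}$$

Opening loops on single cuts, and shifts of the loop momentum that leave MHV vertices fixed, were used in [13, 14] to prove reference independence of one-loop MHV diagrams.

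### 5.3 (Super) Yang-Mills amplitudes of any helicity

We use the following tree-level result. Every tree amplitude of $\mathcal N=4$ super Yang-Mills theory is a sum of diagrams made of MHV vertices and scalar propagators, in which an internal line $q$ carries the spinor $\rho_q$ [15, 16]. All trees needed here are components or truncations of these amplitudes [6]. A diagram for $A_n^{\rm tree}$ has $n_--1$ vertices.

We define $S_a$ by cutting all one-loop MHV diagrams except the self-energies on external legs. Appendix B verifies the hypothesis of section 5.1. The evaluation of (5.2) then has three steps.

**Diagrams with three or more loop propagators cancel.** An MHV vertex depends only on the $\rho_i$, so $N$ is independent of $\zeta$. For $\nu\ge3$ the last factor in (5.3) is $O(\zeta^{-2})$. The cuts of each such diagram therefore sum to zero.

**Each MHV vertex contributes $-b_0$.** A loop with $\nu=2$ has exactly two negative legs.

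Suppose first that it has only two legs in total, so that it sits on an internal line $K$. Its cut is then proportional to $\langle\rho_Ku\rangle^2\langle\rho_Kv\rangle^2/\langle uv\rangle^2$. With $\chi=\rho_K$ this is a constant times $\epsilon^{-2}$, so $H=0$.

If the loop has three or more legs, contracting it produces an MHV vertex. These loop diagrams are therefore obtained by choosing a tree diagram, a vertex in it, and a cut of that vertex. Applying (4.3) to each vertex gives

$$\sum_{\text{massive and massless cuts}}H[S]=-(n_--1)\,b_0A_n^{\rm tree}. \tag{5.4}$$

**Each negative leg contributes $+b_0$.** On the massless cut, all three brackets of the cubic vertex carrying leg $a$ are proportional to $s$. The vertex itself is thus of order $s$. For $\nu\geq3$ the rest of the diagram is finite at $s=0$, for generic $x$ and $\tilde\eta$. Only $\nu=2$ contributes to $E_a$.

We can then apply (4.4) to the vertex containing $a$ in each tree diagram. This gives $E_a=-b_0A_n^{\rm tree}$ for a negative leg and $E_a=0$ for a positive leg.

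Inserting this and (5.4) into (5.2) proves (1.3). *The sum of bubble coefficients equals $b_0A_n^{\rm tree}$ for every helicity configuration.*

Only negative legs carry surviving poles. At large $s$, each vertex on the loop is at most $O(s^4/s^3)$, and there are $\nu-2$ uncut propagators. So $S_a$ is at most $O(s^2)$.

If $a$ is positive, both loop legs at its vertex are negative. Some other vertex then has no negative loop leg, which removes a factor $s^{4-\mathcal N}$, with $\mathcal N=0$ for gluons. In a superamplitude each supersymmetry removes one more power of $s$, because the leading term of the Grassmann delta functions contains $\prod_i(\eta_i-\eta_{i+1})=0$. Thus $S_a=O(s^{-2})$, and (5.1) gives $L_a=0$.

### 5.4 Terminal poles beyond MHV

Consider $A=A_5(1^-2^-3^-4^+5^+)$ in pure or $\mathcal N=1,2$ Yang-Mills theory. Its cuts are the parity conjugates of (4.1).

By (2.1), the anti-holomorphic spinors on a cut are $P|v\rangle$ and $P|u\rangle$. We can therefore use (4.5) with square brackets, $a=5$, $b=4$, and reference spinor $P|\alpha\rangle$. Only two massive channels contribute:

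$$H_{51}=A\big[F(1-y_1)-F(w+y_2)\big],\qquad H_{34}=A\big[F(w)-F(y_3)\big],$$

where

$$y_1=-\frac{[41]\langle1\alpha\rangle}{[45]\langle5\alpha\rangle},\quad y_3=-\frac{[53]\langle3\alpha\rangle}{[54]\langle4\alpha\rangle},\quad y_2=\frac{[52][42]\langle2\alpha\rangle}{[54][2|P_{34}|\alpha\rangle},\quad w=\frac{[52][43]\langle3\alpha\rangle}{[54][2|P_{34}|\alpha\rangle}.$$

Each $L_a$ is minus a polar part of $H_{51}+H_{34}$, normalized to vanish at $\alpha=\lambda_a$. Hence

$$L_1=AF(y_1),\qquad L_3=AF(y_3),\qquad L_2=A\big[F(w+y_2)-F(w)\big]. \tag{5.5}$$

These satisfy $H_{51}+H_{34}+L_1+L_2+L_3=b_0A$, which checks (1.3). The term $L_2$ comes from the non-terminal pole $P_{34}|2]$, and it is not zero.

The terminal poles alone give $A[F(y_1)+F(y_3)]$. For generic $\alpha$ this differs from $b_0A$, since it has a pole at $\alpha=\lambda_4$. No external spinor repairs it:

- For $\alpha=\lambda_1$ or $\lambda_2$, $y_3$ has a pole at $\langle41\rangle=0$ or $\langle42\rangle=0$ respectively, where $y_1$ is finite.
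- The case $\alpha=\lambda_3$ is the mirror image of $\alpha=\lambda_1$.
- The choices $\lambda_4$ and $\lambda_5$ are singular.

At five points one could instead use the parity-conjugate prescription. This option fails for $A_6(1^-2^-3^-4^+5^+6^+)$, which parity maps to itself up to relabeling.

To see this, note that a terminal residue in $L_a$ is a linear combination of large-$z$ Laurent coefficients of six-point trees. The trees are shifted by $\lambda_a\to\lambda_a+z\lambda_c$ and $\tilde\lambda_c\to\tilde\lambda_c-z\tilde\lambda_a$, and the weights depend only on $a$, $c$ and $\alpha$. By section 5.3, only $a=1,2,3$ occur.

Now let $\lambda_5\to0$. The soft factor $\langle46\rangle/(\langle45\rangle\langle56\rangle)$ is unshifted, and the poles in $z$ remain at finite positions. The six-point terminal sum therefore tends to the soft factor times the five-point one. It cannot equal $b_0A_6$ for generic $\alpha$ or for any external spinor.

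This does not conflict with the split-helicity values found in [7]. That calculation in effect uses a separate reference spinor for each MHV diagram, whereas the pairwise cancellation between channels is stated for a common one.

## 6 Bubble coefficients in gravity

Eq. (3.2) holds in gravity without change. To sum the survivors we expand the trees in light-cone gauge, with $k$ in (2.4) as the longitudinal momentum. The closed-form action of [17, 18] has the following properties.

**(a)** Only helicities $\pm2$ propagate, with propagator $1/q^2$.

**(b)** Each vertex is a polynomial of weight two in $r,\bar r,\bar k$, where these have weights $1,1,2$. Its coefficients are rational in the $k$'s, and their denominators are products of sums of $k$'s.

**(c)** The vertices are invariant under the null rotations that fix all $k$'s and send $r\to r+\omega k$, $\bar r\to\bar r+\bar\omega k$. Under transverse rotations they carry the total helicity of their legs.

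**The collinear terms vanish.** Define $S_a$ from all one-loop diagrams except the self-energies on external legs. At fixed $x$, the only denominators that depend on $s$ are propagators. Their residues are products of on-shell trees, so section 5.1 applies.

On the massless cut we have $\bar s=0$. By (b) and (c), the cubic vertex carrying leg $a$ is then proportional to $s^2$. The rest of the diagram is finite at $s=0$. Hence $E_a=0$.

**The sum reduces to one inserted vertex.** Let $U_m$ be the right-hand side of (5.3), summed over the one-particle-irreducible loops with $m$ legs. By (5.2), $\mathcal C_2$ is the sum of tree diagrams containing exactly one vertex $U_m$, with $U_2$ allowed only on internal lines.

The expansion in $1/\zeta$ introduces only the denominators $\langle\rho_j\rho_i\rangle=(\kappa_i-\kappa_j)r+\text{const}$. The expansion in $1/r$ turns these into powers of $\kappa_i-\kappa_j$. The operations in $k$ introduce no new denominators. So $U_m$ is a polynomial in the $r,\bar r,\bar k$ of its legs, with coefficients as in (b).

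The left-hand side of (5.3) shows that $U_m$ has weight $2\nu-2(\nu-2)=4$. It also shows that $U_m$ obeys (c), because $x$ and $s$ are invariant under null rotations and $[s^0]$ respects transverse rotations.

These facts determine what we need of the lowest two vertices.

- For $m=2$, a null rotation sets $r=\bar r=0$. Then $U_2\propto\bar k^2$, and so $U_2(K)\propto(K^2)^2$.

- For $m=3$, set $r=\bar r=0$ on one leg. The other two legs then have transverse components $\pm(s,\bar s)$. On shell, $s\bar s=0$ and all $\bar k$ vanish, so $U_3$ is a combination of $s^4$ and $\bar s^4$. These carry helicity $\pm4$, whereas three gravitons have total helicity $\pm2$ or $\pm6$. Hence $U_3=0$ on shell.

**There are no poles.** We use induction on $n\geq 4$. The function $\mathcal C_2$ is Lorentz covariant, so each of its polar hypersurfaces is Lorentz invariant. A sum of $k$'s can vanish on such a hypersurface only if the corresponding four-momentum vanishes there, which has codimension at least two. The denominators in (b) and in the external wave functions therefore produce no poles.

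The only remaining candidates are the propagators $1/K^2$. A diagram with $U_2$ on the line $K$ is finite at $K^2=0$. The other diagrams give the residue

$$\mathcal C_{2,L}\,M_R^{\rm tree}+M_L^{\rm tree}\,\mathcal C_{2,R}.$$

Here $\mathcal C_{2,L}$ and $\mathcal C_{2,R}$ are lower-point sums of bubble coefficients, or $U_3$ on a side with three legs. They vanish by induction and by the result for $U_3$. So $\mathcal C_2$ has no poles.

The variety of spinors obeying momentum conservation is a complete intersection. Its singular locus, where all $\lambda$'s are proportional and all $\tilde\lambda$'s are proportional, has codimension $2n-5\geq3$. The variety is therefore normal, and a rational function without poles on it is a polynomial.

Apart from the coupling, $\mathcal C_2$ has mass dimension four, so this polynomial has degree eight in the spinors. Each graviton requires at least four spinors, and $4n>8$. We conclude that

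$$\mathcal C_2=\sum_PH_P+\sum_aL_a=0$$

*for every $n$-graviton amplitude.* The final step is the on-shell form of the absence of a one-loop counterterm [3].

## 7 Conclusion and future directions

The cancellations among bubble coefficients are organized by triple cuts. The three-term identity (3.1) removes the common collinear poles and the poles of three-mass triangles in any massless theory. The poles that remain assemble into the massless cuts that are missing from (1.1). Once these are restored, the Yang-Mills sum counts negative legs minus MHV vertices, and the gravity sum vanishes. The terminal poles of [7] give the whole answer for MHV amplitudes, but in general they are only some of the poles $K|a]$.

Eq. (3.2) requires no three-mass triple cuts and no square roots, which may make it useful for anomalous dimensions in effective theories. We have not evaluated it for general external matter. Our gravity proof uses off-shell light-cone vertices, and an explicit telescoping identity like (4.3) for gravity remains to be found.

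## Appendix A: $d$LIPS integrals and the reference pole

In an affine coordinate, expand $S=\sum_m\sigma_m(v)(u-v)^{-m}$ near the diagonal, and define

$$G_y(v)=\sum_{m\ge0}\frac{\sigma_m(v)}{(m+1)(y-v)^{m+1}}.$$

Setting $u=\alpha+\epsilon x$ and $v=\alpha+\epsilon(x-1)$ in (2.2) gives

$$H=\sum_{m\ge0}\frac{(-1)^m\sigma_m^{(m)}(\alpha)}{(m+1)!}=-\operatorname*{Res}_{v=\alpha}G_\alpha=\operatorname*{Res}_{v=\alpha}\operatorname*{Res}_{u=v}\frac{S\,du\,dv}{(u-v)^2}\log\frac{u-\alpha}{v-\alpha}. \tag{A.1}$$

A change of $\chi$ is a Möbius transformation fixing $\alpha$. It preserves the measure in (A.1), and it changes the logarithm by a function holomorphic at $(\alpha,\alpha)$. The inner residue of that extra term has no pole at $v=\alpha$. So $H$ is independent of $\chi$.

In [4, 7], $C_P$ is the phase-space integral of the $O(z^0)$ term of $S$ under the shift $\lambda_{l_1}\to\lambda_{l_1}+z\lambda_{l_2}$. This shift multiplies $w=1/(u-v)$ by $1+\text{const}\cdot z$. The $O(z^0)$ term is therefore $\sum_{m\ge0}\sigma_m(v)w^m$.

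The measure is proportional to $dw\,dv$. The total-derivative form with reference spinor $\alpha$ uses the primitive in $w$ that vanishes at $u=\alpha$, namely $G_u-G_\alpha$. The holomorphic anomaly then gives the sum of its residues in $v$, with $u$ frozen at its value on the real contour [11]. The normalization is fixed by $S=1$.

By (A.1), the residue at $v=\alpha$ is $H$. At $v=\pi_\pm$ the frozen value is $u=\pi_\mp$, so the residue is

$$\operatorname*{Res}_{v=\pi_\pm}\big(G_{\pi_\mp}-G_\alpha\big).$$

Now $\mathrm{Res}_{\pi_\pm}G_\alpha$ is a polynomial in $1/(\alpha-\pi_\pm)$. The difference $H-\mathrm{Res}_{\pi_\pm}G_\alpha$ is a contour integral around both $\alpha$ and $\pi_\pm$, so it is regular as $\alpha\to\pi_\pm$. The displayed residue is thus minus the polar part of $H$ at $\pi_\pm$, normalized to vanish at $\pi_\mp$. By section 2.2, this is $R^\pm$.

## Appendix B: Poles of the massless cut in the MHV expansion

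The massless cut is $S_a=A_3\,\tilde A_{n+1}$, up to the sign convention and the state sum. Here $\tilde A_{n+1}$ is the MHV expansion of $A_{n+1}(l_1,l_2,\dots)$ without the diagrams in which $l_1$ and $l_2$ meet at a cubic vertex. The factor $A_3$ has no poles at generic $x$.

Consider first generic $(n+1)$-point kinematics. The omitted cubic vertex is $\langle l_1l_2\rangle$ times a Laurent polynomial in $[l_1\tilde\eta]$ and $[l_2\tilde\eta]$. It multiplies $1/(l_1+l_2)^2$ and a factor that depends on $l_1,l_2$ only through their sum.

On the massless cut we may set $\tilde\lambda_{l_1}=\tilde\lambda_{l_2}=\tilde\lambda_a$. Near this cut, the omitted diagrams are then singular only at $[l_1l_2]=0$. Hence the poles of $\tilde A_{n+1}$ near the cut are among the physical poles of $A_{n+1}$.

No diagram in $\tilde A_{n+1}$ has a pole along $[l_1l_2]=0$. Its restriction to the cut can therefore have poles only at the other propagators $D$ and at $\langle l_1l_2\rangle=0$. Section 5.3 showed that $S_a$ is finite at the latter, which is $s=0$.

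Near a generic point of the cut with $D=0$, the product $D\tilde A_{n+1}$ is regular. On $D=0$ it agrees with the factorization residue of $A_{n+1}$, since the omitted diagrams have no pole there. The poles of $S_a$ are thus simple, and their residues are the triple cuts, as section 5.1 requires.
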